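\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\hl}{\mathfrak{hl}}
\newcommand{\sur}{\mathfrak{sur}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\gen}{\mathfrak{ge}}
\newcommand{\Null}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\conc}{^\smallfrown}
\newcommand{\claimdone}{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\nor}{nor}
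\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\half}{half}

\title[Generic existence of indestructible ultrafilters]{Generic existence of Sacks indestructible ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E05, 03E17, 03E35}
\keywords{Halpern--L\"auchli, ultrafilter, Sacks forcing, generic existence, creature forcing}

\begin{document}

\begin{abstract}
We study the cardinal $\hl$ which governs the generic existence of Sacks indestructible ultrafilters. We prove that $\hl=\omega_1$ if and only if there are $\omega_1$ continuous functions such that every perfect set is mapped onto the Cantor space by one of them. For $\cc\le\omega_2$ this gives an analogue of Ketonen's theorem on P-points. We deduce that $\hl<\cov(\Null)$ in the random model, and we construct a model without P-points in which $\dd<\hl=\cc$. This answers two questions of Chodounsk\'y, Guzm\'an and Hru\v s\'ak.
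\end{abstract}

\maketitle

\noindent
Special ultrafilters are usually built by enlarging a small filter one set at a time, and it is natural to ask when this procedure can never get stuck. For P-points the answer is Ketonen's theorem: exactly when $\dd=\cc$. For the ultrafilters that survive the addition of a Sacks real, the role of $\dd$ is played by a cardinal $\hl$. Its relation to the classical cardinal characteristics was left open when it was introduced.

\begin{question}[Chodounsk\'y--Guzm\'an--Hru\v s\'ak~\cite{CGH}]\label{q:main}
Does $\mathsf{ZFC}$ prove $\hl=\dd$? Does it prove $\cov(\Null)\le\hl$?
\end{question}

Both answers are negative. They follow from a description of the obstacle to the procedure, which is complete if $\cc\le\omega_2$ and which mentions neither ultrafilters nor forcing.

\section{Introduction and Notation}

We first fix the terminology and recall the known results. For cardinal characteristics we follow~\cite{Blass}, and for iterated forcing~\cite{BJ,Shelah}.

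Ideals on $\omega$ are proper and contain all finite sets, and ultrafilters are nonprincipal. For an ideal $\mathcal I$ we write $\mathcal I^+=\mathcal P(\omega)\setminus\mathcal I$, and $\cof(\mathcal I)$ is the least size of a cofinal subset of $(\mathcal I,\subseteq)$. The ideal of sets of asymptotic density zero is $\mathcal Z$, and the ideals of null and of meager subsets of $2^\omega$ are $\Null$ and $\mathcal M$. A family $\mathcal D\subseteq\omega^\omega$ is \emph{dominating} if every function is everywhere below a member of $\mathcal D$. The least size of such a family is $\dd$.

A \emph{perfect set} is a nonempty closed subset of $2^\omega$ without isolated points. Perfect sets are the sets $[p]$ of branches through perfect trees $p\subseteq 2^{<\omega}$, and these trees are the conditions of Sacks forcing. For $s\in2^{<\omega}$ let $[s]=\{x\in2^\omega: s\subseteq x\}$. A clopen set \emph{depends on the first $m$ coordinates} if it is a union of sets $[s]$ with $s\in2^m$. A clopen set $C$ \emph{splits} a perfect set $P$ if both $P\cap C$ and $P\setminus C$ are nonempty.

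An ultrafilter is \emph{Sacks indestructible} if it generates an ultrafilter in every extension by a Sacks real. Selective ultrafilters have this property~\cite{BL}, and so do all P-points~\cite{Miller84}. Further examples are studied in~\cite{BCG}. The property has a combinatorial form. For a tree $p$ and $A\subseteq\omega$ let $p\rest A=\{s\in p:|s|\in A\}$. A family $\mathcal R\subseteq[\omega]^\omega$ is \emph{Halpern--L\"auchli} if for every $c\colon2^{<\omega}\to2$ there are a perfect tree $p$ and $A\in\mathcal R$ such that $c$ is constant on $p\rest A$. An ideal $\mathcal I$ is \emph{HL} if $\mathcal I^+$ is a Halpern--L\"auchli family.

\begin{theorem}[Eisworth, Miller~\cite{Miller09}, Yiparaki~\cite{Yiparaki}; see~\cite{CGH}]
An ultrafilter is Sacks indestructible iff it is a Halpern--L\"auchli family iff it generates an ultrafilter in some extension containing a new real.
\end{theorem}

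A class of ultrafilters \emph{exists generically} if every filter with fewer than $\cc$ generators extends to a member of the class. P-points exist generically iff $\dd=\cc$~\cite{Ketonen}. An ultrafilter $\mathcal U$ is a \emph{$\mathcal Z$-ultrafilter} if for every $f\colon\omega\to\omega$ there is $U\in\mathcal U$ with $f[U]\in\mathcal Z$. These exist generically iff $\gen(\mathcal Z)=\cc$, where $\gen(\mathcal Z)$ is the least cofinality of an ideal containing $\mathcal Z$~\cite{BF}. For Sacks indestructible ultrafilters the relevant cardinal is
\[\hl=\min\{\cof(\mathcal I):\mathcal I\text{ is an ideal which is not HL}\}.\]

\begin{theorem}[Chodounsk\'y--Guzm\'an--Hru\v s\'ak~\cite{CGH}]\label{thm:CGH}
Sacks indestructible ultrafilters exist generically iff $\hl=\cc$. Every Sacks indestructible ultrafilter is a $\mathcal Z$-ultrafilter, and
\[\dd\le\hl\le\gen(\mathcal Z)\le\cof(\Null).\]
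\end{theorem}

The lower bound in this theorem comes from P-points, and the upper bound comes from the fact that $\mathcal Z$ is not HL. We will see that neither of them captures $\hl$. We compare $\hl$ with the following cardinal instead.

\begin{definition}
Let $\sur$ be the least size of a family $\Pi$ of continuous functions from $2^\omega$ to $2^\omega$ such that for every perfect set $P$ there is $\pi\in\Pi$ with $\pi[P]=2^\omega$.
\end{definition}

Our main results are the following.
\begin{itemize}
\item $\hl=\omega_1$ if and only if $\sur=\omega_1$. In particular $\hl=\sur$ whenever $\cc\le\omega_2$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:ketonen}).
\item $\dd\le\sur\le\max\{\dd,\non(\Null)\}$ (Theorem~\ref{thm:bounds}). Hence $\hl=\omega_1$ in the random model (Corollary~\ref{cor:random}).
\item It is consistent that $\dd<\hl=\cc$ and there are no P-points (Theorem~\ref{thm:model}).
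\end{itemize}

These results concern generic existence. We do not settle Miller's question~\cite{Miller84}, \cite[Problem~30]{HvM} whether $\mathsf{ZFC}$ proves that a Sacks indestructible ultrafilter exists. We also do not prove $\hl=\sur$ for larger values of the continuum.

\section{Splitting perfect sets}

We begin by restating the HL property in terms of clopen sets. Given a sequence $\bar C=\langle C_n:n\in\omega\rangle$ of clopen sets and a perfect set $P$, let
\[H_{\bar C}(P)=\{n\in\omega: C_n\text{ does not split }P\}.\]
The next lemma is a variant of an observation in~\cite[Section~3]{CGH}.

\begin{lemma}\label{lem:clopen}
An ideal $\mathcal I$ is not HL if and only if there is a sequence $\bar C$ of clopen sets such that $H_{\bar C}(P)\in\mathcal I$ for every perfect set $P$.
\end{lemma}
\begin{proof}
Suppose that $c$ witnesses that $\mathcal I$ is not HL, and let $C_n=\{x:c(x\rest n)=1\}$. For a perfect tree $p$ we have $H_{\bar C}([p])=A_0\cup A_1$, where $A_i$ is the set of levels of $p$ on which $c$ has constant value~$i$. Both $A_0$ and $A_1$ are in $\mathcal I$.

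Conversely, let $\bar C$ be given. Choose $l_0<l_1<\cdots$ such that $C_n$ depends on the first $l_n$ coordinates. Define an embedding $\varphi\colon2^\omega\to2^\omega$ by letting $\varphi(y)$ have value $y(k)$ at $l_k$ and value $0$ elsewhere. Whether $\varphi(y)\in C_n$ depends only on $y\rest n$. So there is $c\colon2^{<\omega}\to2$ such that $c(y\rest n)=1$ iff $\varphi(y)\in C_n$. If $c$ is constant on $p\rest A$, then $A\subseteq H_{\bar C}(\varphi[[p]])$, and hence $A\in\mathcal I$.
\end{proof}

Call a family of perfect sets \emph{splittable} if a single clopen set splits all of its members. The family of all perfect sets is not splittable. A collection $\mathfrak K$ of families of perfect sets is a \emph{splittable cover} if every perfect set belongs to a member of $\mathfrak K$ and the union of any finitely many members of $\mathfrak K$ is splittable. Such a collection is necessarily infinite.

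\begin{proposition}\label{prop:cover}
$\hl$ is the least size of a splittable cover.
\end{proposition}
\begin{proof}
Let $\mathcal I$ and $\bar C$ be as in Lemma~\ref{lem:clopen}, and let $\mathcal A$ be cofinal in $\mathcal I$. The families $\K_A=\{P:H_{\bar C}(P)\subseteq A\}$ for $A\in\mathcal A$ cover all perfect sets. If $n\notin A_0\cup\dots\cup A_k$, then $C_n$ splits every member of $\K_{A_0}\cup\dots\cup\K_{A_k}$. So we have a splittable cover of size at most $|\mathcal A|$.

Now let $\mathfrak K$ be a splittable cover and let $\bar C$ list all clopen sets. For $\K\in\mathfrak K$ put $A_\K=\bigcup\{H_{\bar C}(P):P\in\K\}$. No finite union of these sets is equal to $\omega$. Every $n$ belongs to one of them, as $C_n$ fails to split some perfect set. Thus they generate an ideal of cofinality at most $|\mathfrak K|$, which is not HL by Lemma~\ref{lem:clopen}.
\end{proof}

\section{Mapping perfect sets onto the Cantor space}

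A \emph{disjoint sequence} is a sequence $\langle Y_i:i\in\omega\rangle$ of pairwise disjoint clopen sets. It \emph{detects} a perfect set $P$ if $P\cap Y_i\ne\emptyset$ for every~$i$. Every continuous $\pi\colon2^\omega\to2^\omega$ gives a disjoint sequence, namely the preimages of the sets $[0^i{}\conc1]$. This sequence detects each $P$ with $\pi[P]=2^\omega$.

\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item $\hl=\omega_1$.
\item $\sur=\omega_1$.
\item There are $\omega_1$ disjoint sequences such that every perfect set is detected by one of them.
\end{enumerate}
\end{theorem}

We split the proof into three steps.

\begin{lemma}\label{lem:d}
Given fewer than $\dd$ disjoint sequences, there is a perfect set detected by none of them. In particular, $\dd\le\sur$.
\end{lemma}
\begin{proof}
To each of the sequences assign $g\in\omega^\omega$ such that its first $2^{k+1}$ terms depend on the first $g(k)$ coordinates. These functions do not form a dominating family. Hence there is a strictly increasing $h$ such that for each of them $g(k)\le h(k)$ for some~$k$. Let $P$ be the set of all $x\in2^\omega$ which vanish outside the range of $h$. The elements of $P$ have exactly $2^k$ initial segments of length $h(k)$. So if $g(k)\le h(k)$, then $P$ meets at most $2^k$ of the first $2^{k+1}$ terms of the corresponding sequence.
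\end{proof}

The second step turns a splittable cover into a family of functions. It works below $\aleph_\omega$.

\begin{proposition}\label{prop:lower}
If $\hl<\aleph_\omega$, then $\sur\le\hl$.
\end{proposition}
\begin{proof}
Let $\mathfrak K$ be a splittable cover of size $\kappa=\hl$. Since $\omega_1\le\kappa<\aleph_\omega$, there is a family $\mathcal S$ of $\kappa$ countably infinite subsets of $\mathfrak K$ such that every countable subset of $\mathfrak K$ is contained in a member of $\mathcal S$. By Theorem~\ref{thm:CGH} there is a dominating family $\mathcal D$ of size at most $\kappa$.

Enumerate each $S\in\mathcal S$ as $\{\K^S_n:n\in\omega\}$, and choose clopen sets $C^S_n$ splitting every member of $\K^S_0\cup\dots\cup\K^S_n$. For $S\in\mathcal S$ and $f\in\mathcal D$ choose $0=m_0<m_1<\cdots$ such that $C^S_{f(m_k)}$ depends on the first $m_{k+1}$ coordinates. Define a continuous function $\pi_{S,f}$ by
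\[\pi_{S,f}(x)(k)=1\iff x\in C^S_{f(m_k)}.\]
We check that these functions witness $\sur\le\kappa$.

Let $P$ be a perfect set. Each nonempty set $P\cap[s]$ is perfect, so there is $S\in\mathcal S$ such that all of these sets belong to $\bigcup S$. Choose $f\in\mathcal D$ such that for every $m$ all nonempty sets $P\cap[s]$ with $s\in2^m$ belong to $\K^S_0\cup\dots\cup\K^S_{f(m)}$. Write $\pi=\pi_{S,f}$.

We show by induction on $k$ that each $t\in2^k$ is an initial segment of an element of $\pi[P]$. Suppose that $x\in P$ and $\pi(x)\rest k=t$. Then $\pi(y)\rest k=t$ for all $y\in P\cap[x\rest m_k]$, and this set is split by $C^S_{f(m_k)}$. Hence both $t\conc0$ and $t\conc1$ are realized. Thus $\pi[P]$ is dense, and it is also compact, so $\pi[P]=2^\omega$.
\end{proof}

The third step is the main one. Each disjoint sequence offers infinitely many ways of splitting the sets it detects, and we have to combine finitely many such splittings into one. We let the sequences with smaller index overwrite those with larger index. The overwriting is done far out in the sequence, where it causes no damage.

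\begin{proposition}\label{prop:upper}
Condition~\textup{(3)} of Theorem~\ref{thm:main} implies $\hl=\omega_1$.
\end{proposition}
\begin{proof}
Let $\langle Y^\alpha_i:i\in\omega\rangle$, for $\alpha<\omega_1$, be the given sequences. For $\alpha<\omega_1$ and $h\colon\omega\times\alpha\to\omega$ let $\K(\alpha,h)$ consist of the perfect sets $P$ with the following property. For every $i\in\omega$ there is $x\in P\cap Y^\alpha_i$ such that
\begin{equation}\tag{$*$}
x\notin Y^\beta_j\quad\text{whenever }\beta<\alpha\text{ and }j\ge h(i,\beta).
\end{equation}
We call such a point $x$ an \emph{$i$-th witness} for $P$. Note that $h\le h'$ implies $\K(\alpha,h)\subseteq\K(\alpha,h')$.

Every perfect set $P$ belongs to some $\K(\alpha,h)$. Indeed, take $\alpha$ such that the $\alpha$-th sequence detects $P$, and choose $x_i\in P\cap Y^\alpha_i$ for each~$i$. The point $x_i$ lies in at most one term of the $\beta$-th sequence, so $(*)$ holds for it once $h(i,\beta)$ is large enough.

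By Lemma~\ref{lem:d} we have $\dd=\omega_1$. The set $\omega\times\alpha$ is countable, so for each $\alpha$ we may restrict $h$ to a dominating family of size at most $\omega_1$. This gives at most $\omega_1$ families $\K(\alpha,h)$ which cover all perfect sets. By Proposition~\ref{prop:cover} it remains to show that any finite union of such families is splittable.

Two families with the same $\alpha$ are both contained in the one given by the pointwise maximum of their functions. It therefore suffices to consider $\K(\alpha_0,h_0),\dots,\K(\alpha_m,h_m)$ with $\alpha_0>\alpha_1>\dots>\alpha_m$. Put $i_0=0$ and recursively choose $i_k$ such that
\[i_k\ge\max\{h_l(i_l,\alpha_k),\,h_l(i_l+1,\alpha_k)\}\quad\text{for all }l<k.\]
Let $Z_k=Y^{\alpha_k}_{i_k}\cup Y^{\alpha_k}_{i_k+1}$ and define the clopen set
\[C=\bigcup_{k\le m}\Bigl(Y^{\alpha_k}_{i_k}\setminus\bigcup_{k<k'\le m}Z_{k'}\Bigr).\]

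Suppose that $P\in\K(\alpha_l,h_l)$. Let $x$ be an $i_l$-th witness and $y$ an $(i_l+1)$-th witness for $P$. By $(*)$ and the choice of the numbers $i_k$, neither $x$ nor $y$ belongs to any $Z_k$ with $k>l$. So $x$ belongs to the $l$-th term of the union defining $C$. The point $y$ belongs to none of the terms: for $k>l$ we have $y\notin Z_k$, for $k=l$ we have $y\notin Y^{\alpha_l}_{i_l}$, and for $k<l$ the set $Z_l$, which contains $y$, has been removed. Thus $C$ splits $P$.

We conclude that $\hl\le\omega_1$, and equality follows from $\dd\le\hl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:d} and Proposition~\ref{prop:lower} give (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) was noted before the statement of the theorem, and (3)$\Rightarrow$(1) is Proposition~\ref{prop:upper}.
\end{proof}

Unlike $\hl$, the cardinal $\sur$ is easy to bound from above.

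\begin{theorem}\label{thm:bounds}
$\dd\le\sur\le\max\{\dd,\non(\Null)\}$.
\end{theorem}
\begin{proof}
The first inequality is in Lemma~\ref{lem:d}. Equip the space of all $r\colon2^{<\omega}\to2$ with the coin-tossing measure. Let $R$ be a non-null subset of this space which has size $\non(\Null)$ and is closed under finite modifications. By the zero--one law $R$ has full outer measure, so it meets every measurable set of positive measure. Let $\mathcal D$ be a dominating family of size $\dd$ such that $f(m)>m$ for all $f\in\mathcal D$ and $m\in\omega$. For $f\in\mathcal D$ and $r\in R$ put $l_0=0$ and $l_{k+1}=f(l_k)$, and define
\[\pi_{f,r}(x)(k)=r(x\rest l_{k+1}).\]

Let $p$ be a perfect tree. Choose $f\in\mathcal D$ such that for every $m$ each node of $p$ of length $m$ has at least $2m+3$ extensions in $p$ of length $f(m)$. Say that $r$ is \emph{good} if for every $k$ and every $s\in p$ of length $l_k$, the function $r$ takes both values on the extensions of $s$ in $p$ of length $l_{k+1}$. Since $l_k\ge k$, the set of those $r$ which are not good has measure at most
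\[\sum_{k\in\omega}2^{l_k}\cdot2^{1-(2l_k+3)}=\sum_{k\in\omega}2^{-l_k-2}\le\frac12.\]
So there is a good $r\in R$. The sequence $\pi_{f,r}(x)\rest k$ depends only on $x\rest l_k$, and the next digit takes both values on $[p]\cap[x\rest l_k]$ whenever $x\in[p]$. As in Proposition~\ref{prop:lower}, it follows that $\pi_{f,r}$ maps $[p]$ onto $2^\omega$.
\end{proof}

\begin{corollary}\label{cor:small}
If $\dd=\non(\Null)=\omega_1$, then $\hl=\omega_1$.
\end{corollary}

\section{Adding a perfect set by a bounding forcing}

To separate $\hl$ from $\dd$ we need an $\omega^\omega$-bounding forcing which adds a perfect set that no ground model continuous function maps onto $2^\omega$. Our perfect set will be an infinite product of two-element sets.

The poset is a lim inf creature forcing in the sense of Ros{\l}anowski and Shelah~\cite{RS}. Proving properness by bigness and halving is their method, and we use a halving parameter as in~\cite{KS,FGKS}. Closely related posets were used for polarized partition properties by Shelah and Zapletal~\cite{SZ} and by Brendle and Khomskii~\cite{BK}. The downward homogenization in Lemma~\ref{lem:escape} is familiar from the work of Di Prisco, Llopis and Todor\v cevi\'c~\cite{DLT}. We give all the details needed for our version.

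We define finite sets $X_n$ by recursion. Suppose that $X_i$ is known for $i<n$. Put
\[T_n=\prod_{i<n}[X_i]^2,\qquad t_n=|T_n|,\qquad v_n=\prod_{i<n}|X_i|,\qquad b_n=2^{t_n}+2^{(n+1)v_n}.\]
Using Ramsey's theorem, choose $2=R_n(0)<R_n(1)<\cdots$ such that every coloring with $b_n$ colors of the points, or of the pairs, of a set of size $R_n(k+1)$ has a homogeneous subset of size $R_n(k)$. Let $X_n$ be a set of size $R_n(2^{nt_n})$. For $H\subseteq X_n$ with $|H|\ge2$ let $\|H\|$ be the largest $k$ with $R_n(k)\le|H|$. Note that the sequence $\langle t_n:n\in\omega\rangle$ is nondecreasing. The space $X=\prod_{n\in\omega}X_n$ is homeomorphic to $2^\omega$.

An \emph{$n$-creature} is a pair $c=(H,d)$ where $H\subseteq X_n$, $|H|\ge2$, $d\ge0$ is rational, and $\|H\|-d\ge1$. Its \emph{norm} is
\[\nor(c)=\frac{\log_2(\|H\|-d)}{t_n}.\]
In particular, $\nor(X_n,0)=n$. We write $(H',d')\le(H,d)$ if $H'\subseteq H$ and $d'\ge d$. If $\nor(c)\ge1$, then $\|H\|-d\ge2$, and we let $\half(c)=(H,(\|H\|+d)/2)$.

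\begin{lemma}\label{lem:creatures}
Let $c=(H,d)$ be an $n$-creature with $\nor(c)\ge1$.
\begin{enumerate}
\item Every coloring of $H$ or of $[H]^2$ with $b_n$ colors has a homogeneous set $H'\subseteq H$ such that $(H',d)$ is a creature of norm at least $\nor(c)-1$.
\item $\half(c)\le c$ is a creature of norm $\nor(c)-1/t_n$.
\item If $(H',d')\le\half(c)$ is a creature, then $(H',d)\le c$ is a creature of norm at least $\nor(c)-1/t_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In~(1) we can find $H'$ with $\|H'\|\ge\|H\|-1$. In~(3) we have $\|H'\|\ge d'\ge(\|H\|+d)/2$. In both cases $\|H'\|-d\ge(\|H\|-d)/2\ge1$, which gives the estimates. Item~(2) is immediate.
\end{proof}

\begin{definition}
A condition of $\QQ$ is a pair $p=(s,\langle p_n:n\ge|s|\rangle)$, where the \emph{stem} $s$ belongs to $T_{|s|}$, each $p_n=(H^p_n,d^p_n)$ is an $n$-creature, and $\nor(p_n)\to\infty$. For $m\ge|s|$ let $\pos(p,m)$ be the set of all $\eta\in T_m$ extending $s$ such that $\eta(n)\subseteq H^p_n$ whenever $|s|\le n<m$. We put $q\le p$ if the stem of $q$ belongs to $\pos(p,m)$ for some $m$ and $q_n\le p_n$ for all $n\ge m$.
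\end{definition}

For $\eta\in\pos(p,m)$ let $p\wedge\eta=(\eta,\langle p_n:n\ge m\rangle)$. The finitely many conditions $p\wedge\eta$ with $\eta\in\pos(p,m)$ are predense below $p$. The union of the stems in a generic filter is a sequence $g\in\prod_{n\in\omega}[X_n]^2$, and $P_g=\prod_{n\in\omega}g(n)$ is a perfect subset of $X$.

\begin{lemma}\label{lem:escape}
Let $\pi\colon X\to2^\omega$ be a continuous function in the ground model. Then $\QQ$ forces that $\pi[P_g]$ is disjoint from $[t]$ for some $t\in2^{<\omega}$.
\end{lemma}
\begin{proof}
Let $p\in\QQ$. After lengthening its stem, we may assume that the stem $s$ has length $m$ and that $\nor(p_n)\ge1$ for all $n\ge m$. Put $e(x)=\pi(x)\rest(m+1)$, and fix $N>m$ such that $e(x)$ depends only on $x\rest N$.

We choose sets $H'_n\subseteq H^p_n$ for $n=N-1,\dots,m$ in this order. Suppose that the sets $H'_k$ for $n<k<N$ have been chosen, and that $e(x)$ depends only on $x\rest(n+1)$ among those $x$ which satisfy $x(k)\in H'_k$ for $n<k<N$. Color $u\in H^p_n$ by the function which sends $\sigma\in\prod_{i<n}X_i$ to the common value of $e$ on such $x$ extending $\sigma\conc u$. There are at most $2^{(m+1)v_n}\le b_n$ colors. Let $H'_n$ be a homogeneous set given by Lemma~\ref{lem:creatures}(1). Now $e(x)$ depends only on $x\rest n$, provided that $x(k)\in H'_k$ for $n\le k<N$.

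Let $q\le p$ be obtained by replacing $H^p_n$ with $H'_n$ for $m\le n<N$. Then $q$ forces that for $x\in P_g$ the value $e(x)$ depends only on $x\rest m\in\prod_{n<m}s(n)$. So $e$ takes at most $2^m$ of its $2^{m+1}$ possible values on $P_g$.
\end{proof}

Let $D\subseteq\QQ$ be dense open. A condition $p$ \emph{settles} $D$ if there is $m$ such that $p\wedge\eta\in D$ for all $\eta\in\pos(p,m)$. The same then holds for all larger $m$. This property passes to stronger conditions, and it is not affected by changing finitely many of the numbers $d^p_n$.

\begin{lemma}\label{lem:settle}
Let $D$ be dense open, let $p$ be a condition with stem of length at most $m_0$, and let $L\ge1$. Suppose that $\nor(p_n)\ge L+1$ for all $n\ge m_0$. Then there is $q\le p$ which settles $D$, has the same stem as $p$ and the same creatures below $m_0$, and satisfies $\nor(q_n)\ge L$ for all $n\ge m_0$.
\end{lemma}
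\begin{proof}
We strengthen the creatures of $p$ in stages, choosing numbers $m_0<m_1<\cdots$ along the way. At the beginning of stage $i$ we have a sequence of creatures $\bar c=\langle c_n:n\ge m_i\rangle$ whose norms tend to infinity and are all at least $L+i+1$. For $i=0$ these are the creatures of $p$.

Let $t=t_{m_i}$ and list $T_{m_i}$ as $\eta_1,\dots,\eta_t$. The stage has $t$ steps. Before step $j$ all norms in $\bar c$ are at least $\ell+1/t$, where $\ell=L+i+1-j/t$. In step $j$ we do the following.
\begin{enumerate}
\item[(a)] Suppose there is a sequence $\bar c'$, with $c'_n\le c_n$ and $\nor(c'_n)\ge\ell$ for all $n\ge m_i$, such that $(\eta_j,\bar c')$ is a condition which settles $D$. Then replace $\bar c$ by such a sequence $\bar c'$.
\item[(b)] Otherwise replace each $c_n$ by $\half(c_n)$.
\end{enumerate}
Since $t_n\ge t$ for $n\ge m_i$, in either case the new norms are at least $\ell$ and tend to infinity. After the last step they are at least $L+i$. Choose $m_{i+1}>m_i$ such that $\nor(c_n)\ge L+i+2$ for all $n\ge m_{i+1}$, and put $q_n=c_n$ for $m_i\le n<m_{i+1}$. Below $m_0$ let $q$ agree with $p$. This defines a condition $q\le p$ with the required norms.

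Call $\eta\in\pos(q,m_i)$ \emph{good} if $q\wedge\eta$ settles $D$. If $\eta$ is good and $k\ge i$, then every extension of $\eta$ in $\pos(q,m_k)$ is good.

\begin{claim*}
If $\eta\in\pos(q,m_i)$ and some $r\le q$ with stem $\eta$ settles $D$, then $\eta$ is good.
\end{claim*}

Consider the step of stage $i$ in which $\eta$ was treated, and let $\bar c$ and $\ell$ be as at the beginning of that step. If (a) was used, then $q\wedge\eta\le(\eta,\bar c')$ and we are done. Suppose that (b) was used. Then $r_n\le q_n\le\half(c_n)$ for all $n\ge m_i$. Fix $N$ such that $\nor(r_n)\ge\ell$ for all $n\ge N$. Let $c'_n=r_n$ for $n\ge N$. For $m_i\le n<N$ let $c'_n$ be $r_n$ with its second coordinate replaced by the second coordinate of $c_n$. By Lemma~\ref{lem:creatures}(3) we have $c'_n\le c_n$ and $\nor(c'_n)\ge\ell$ for all $n\ge m_i$. Moreover $(\eta,\bar c')$ settles $D$ because $r$ does. So (a) was available, a contradiction.
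\claimdone

It suffices to show that every element of the finite set $\pos(q,m_0)$ is good. Suppose that $\sigma\in\pos(q,m_0)$ is not.

Fix $i\ge1$. We choose $H^i_n\subseteq H^q_n$ for $n=m_i-1,\dots,m_0$ in this order. Suppose that, among those $\eta\in\pos(q,m_i)$ with $\eta(k)\subseteq H^i_k$ for $n<k<m_i$, being good depends only on $\eta\rest(n+1)$. Color $a\in[H^q_n]^2$ by the set of all $\tau\in\pos(q,n)$ such that the extensions of $\tau\conc a$ of this kind are good. There are at most $2^{t_n}\le b_n$ colors. Let $H^i_n$ be a homogeneous set given by Lemma~\ref{lem:creatures}(1).

Let $q^i\le q$ be the condition with stem $\sigma$, with creatures $(H^i_n,d^q_n)$ for $m_0\le n<m_i$, and with creatures $q_n$ for $n\ge m_i$. By the construction, either all elements of $\pos(q^i,m_i)$ are good or none of them is. In the first case $q^i$ settles $D$, and then $\sigma$ is good by the claim. So no element of $\pos(q^i,m_i)$ is good.

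Each $X_n$ is finite. By K\"onig's lemma there is a sequence $\langle H_n:n\ge m_0\rangle$ such that for every $N$ there are infinitely many $i$ with $H^i_n=H_n$ for all $m_0\le n<N$. Since $\nor(H_n,d^q_n)\ge\nor(q_n)-1$, the stem $\sigma$ and the creatures $(H_n,d^q_n)$ form a condition $q'\le q$.

Choose $r\le q'$ in $D$. As $D$ is open, we may assume that the stem $\eta$ of $r$ has length $m_j$ for some $j\ge1$. By the claim $\eta$ is good. Take $i\ge j$ such that $H^i_n=H_n$ for all $m_0\le n<m_j$. Then $\eta$ has an extension in $\pos(q^i,m_i)$, and this extension is good. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:proper}
The forcing $\QQ$ is proper and $\omega^\omega$-bounding.
\end{proposition}
\begin{proof}
Let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$ with $\QQ\in M$, and let $p\in\QQ\cap M$. List the dense open subsets of $\QQ$ which belong to $M$ as $\langle D_j:j\in\omega\rangle$. Using Lemma~\ref{lem:settle} and elementarity, find conditions $p=p^0\ge p^1\ge\cdots$ in $M$ with a common stem $s$, and numbers $|s|\le k_0<k_1<\cdots$, such that
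\begin{enumerate}
\item $\nor(p^j_n)\ge j+2$ for $n\ge k_j$,
\item $p^{j+1}$ settles $D_j$ and agrees with $p^j$ below $k_j$,
\item $\nor(p^{j+1}_n)\ge j+1$ for $n\ge k_j$.
\end{enumerate}
Let $q$ have stem $s$ and agree with $p^j$ below $k_j$ for each $j$. By~(3) this is a condition, and it is stronger than every $p^j$. By~(2), for each $j$ some finite subset of $D_j\cap M$ is predense below $q$. Hence $q$ is $(M,\QQ)$-generic, and $q$ leaves only finitely many possible values for each name for a natural number which belongs to $M$.
\end{proof}

To get rid of P-points we use the following result.

\begin{theorem}[Shelah~{\cite[Chapter~VI, \S4]{Shelah}}; see also~{\cite[Section~4.4]{BJ}}]\label{thm:shelah}
For every P-point $\mathcal U$ there is a proper $\omega^\omega$-bounding forcing $\mathbf P(\mathcal U)$ of size $\cc$ with the following property. After forcing with $\mathbf P(\mathcal U)$ and then with any proper $\omega^\omega$-bounding forcing, no P-point contains $\mathcal U$.
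\end{theorem}

\begin{theorem}\label{thm:model}
It is consistent that $\omega_1=\dd<\hl=\cc=\omega_2$ and there are no P-points.
\end{theorem}
\begin{proof}
Start with a model of $\mathsf{GCH}$ and of $\diamondsuit$ on $\{\alpha<\omega_2:\operatorname{cf}(\alpha)=\omega_1\}$, and force with a countable support iteration of length $\omega_2$. If $\operatorname{cf}(\alpha)=\omega_1$ and the $\diamondsuit$-sequence gives a name for a P-point $\mathcal U$ of $V[G_\alpha]$, use $\mathbf P(\mathcal U)$ at stage $\alpha$. At all other stages use $\QQ$.

By Proposition~\ref{prop:proper} and the standard preservation theorems~\cite{BJ,Shelah}, the iteration and all of its tails are proper and $\omega^\omega$-bounding. The iteration has the $\omega_2$-chain condition, the intermediate models satisfy $\mathsf{CH}$, and the final model satisfies $\dd=\omega_1$ and $\cc=\omega_2$. If $\mathcal V$ were a P-point of the final model, then at some stage $\alpha$ of cofinality $\omega_1$ the $\diamondsuit$-sequence would guess $\mathcal V\cap V[G_\alpha]$, and this would be a P-point of $V[G_\alpha]$. That contradicts Theorem~\ref{thm:shelah}.

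Identify $X$ with $2^\omega$ by a homeomorphism from $V$. Any $\omega_1$ continuous functions in the final model are coded in some $V[G_\alpha]$ such that $\QQ$ is used at stage $\alpha$. By Lemma~\ref{lem:escape}, the image of the perfect set added at this stage under each of these functions misses a basic open set, and this remains true in the final model. Thus $\sur>\omega_1$, and Theorem~\ref{thm:main} gives $\hl=\omega_2$.
\end{proof}

\section{Halpern--L\"auchli ultrafilters}

We now collect the consequences for ultrafilters. The first is the promised analogue of Ketonen's theorem.

\begin{corollary}\label{cor:ketonen}
Assume $\cc\le\omega_2$. Then $\hl=\sur$, and the following conditions are equivalent.
\begin{enumerate}
\item Every filter with fewer than $\cc$ generators extends to a Sacks indestructible ultrafilter.
\item Given fewer than $\cc$ continuous functions from $2^\omega$ to $2^\omega$, there is a perfect set which none of them maps onto $2^\omega$.
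\end{enumerate}
\end{corollary}
\begin{proof}
Both cardinals lie between $\omega_1$ and $\cc$, so they are equal by Theorem~\ref{thm:main}. Now apply Theorem~\ref{thm:CGH}.
\end{proof}

By Theorem~\ref{thm:model}, these conditions can hold in a model with no P-points at all. This answers the first part of Question~\ref{q:main}. A result of the same shape for a different class, the Laver ultrafilters, was obtained by Horvath and \"Ozalp~\cite{HO}.

The second part of the question is answered in the random model.

\begin{corollary}\label{cor:random}
Assume $\mathsf{CH}$, let $\kappa=\kappa^\omega\ge\omega_2$, and force with the measure algebra on $2^\kappa$. In the extension
\[\omega_1=\hl<\cov(\Null)=\gen(\mathcal Z)=\cc.\]
Thus $\mathcal Z$-ultrafilters exist generically, but there is a filter with $\omega_1$ generators such that every ultrafilter extending it is destroyed by adding any new real.
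\end{corollary}
\begin{proof}
In the extension $\dd=\non(\Null)=\omega_1$ and $\cov(\Null)=\cc=\kappa$, see~\cite{Blass}. So $\hl=\omega_1$ by Corollary~\ref{cor:small}. The dual filter of a non-HL ideal of cofinality $\omega_1$ is as required.

It remains to recall why $\cov(\Null)\le\gen(\mathcal Z)$, cf.~\cite{BF}. Let $\mathcal J\supseteq\mathcal Z$ be an ideal, and choose $B\subseteq\omega$ at random by including each $n$ independently with probability $1/(n+1)$. Almost surely $B\in\mathcal Z$. If $A\in\mathcal J$, then $\omega\setminus A\notin\mathcal Z$, so $\sum_{n\notin A}1/(n+1)$ diverges, and almost surely $B\not\subseteq A$. Hence a cofinal subset of $\mathcal J$ has size at least $\cov(\Null)$.
\end{proof}

Dow and Guzm\'an~\cite{DG} proved that there are P-points after adding fewer than $\aleph_\omega$ random reals to a model of $\mathsf{CH}$. In these models Sacks indestructible ultrafilters therefore exist, although they do not exist generically once at least $\omega_2$ random reals have been added. What remains of the question on the random model asked in~\cite{CGH} is the following.

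\begin{question}
Is there a Sacks indestructible ultrafilter after adding $\aleph_\omega$ or more random reals to a model of $\mathsf{CH}$?
\end{question}

The proof of Proposition~\ref{prop:upper} depends on every $\alpha<\omega_1$ having only countably many predecessors. For a longer list of disjoint sequences we would have to dominate functions with uncountable domains.

\begin{question}
Is $\hl=\sur$ a theorem of $\mathsf{ZFC}$? Is at least $\hl\le\max\{\dd,\non(\Null)\}$?
\end{question}

Finally, Corollary~\ref{cor:small} shows that $\non(\Null)$ has to be large in any model of $\omega_1=\dd<\hl$. We do not know whether the same holds for $\non(\mathcal M)$.

\begin{question}
Is $\hl\le\cof(\mathcal M)$ a theorem of $\mathsf{ZFC}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCG} E.~Balderas, D.~Chodounsk\'y and O.~Guzm\'an, \emph{Shelah ultrafilters}, arXiv:2512.08081.

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: on the structure of the real line}, A K Peters, 1995.

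\bibitem{BL} J.~E. Baumgartner and R.~Laver, \emph{Iterated perfect-set forcing}, Ann. Math. Logic 17 (1979), 271--288.

\bibitem{Blass} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of set theory, Springer, 2010, 395--489.

\bibitem{BF} J.~Brendle and J.~Fla\v skov\'a, \emph{Generic existence of ultrafilters on the natural numbers}, Fund. Math. 236 (2017), 201--245.

\bibitem{BK} J.~Brendle and Y.~Khomskii, \emph{Polarized partitions on the second level of the projective hierarchy}, Ann. Pure Appl. Logic 163 (2012), 1345--1357.

\bibitem{CGH} D.~Chodounsk\'y, O.~Guzm\'an and M.~Hru\v s\'ak, \emph{HL ideals and Sacks indestructible ultrafilters}, arXiv:2110.07945.

\bibitem{DLT} C.~A. Di Prisco, J.~Llopis and S.~Todor\v cevi\'c, \emph{Parametrized partitions of products of finite sets}, Combinatorica 24 (2004), 209--232.

\bibitem{DG} A.~Dow and O.~Guzm\'an, \emph{Ultrafilters in the random real model}, arXiv:2507.08346.

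\bibitem{FGKS} A.~Fischer, M.~Goldstern, J.~Kellner and S.~Shelah, \emph{Creature forcing and five cardinal characteristics in Cicho\'n's diagram}, arXiv:1402.0367.

\bibitem{HvM} K.~P. Hart and J.~van Mill, \emph{Problems on $\beta\mathbb N$}, arXiv:2205.11204.

\bibitem{HO} S.~Horvath and T.~\"Ozalp, \emph{Laver ultrafilters}, arXiv:2602.01478.

\bibitem{KS} J.~Kellner and S.~Shelah, \emph{Decisive creatures and large continuum}, J. Symbolic Logic 74 (2009), 73--104.

\bibitem{Ketonen} J.~Ketonen, \emph{On the existence of P-points in the Stone--\v Cech compactification of integers}, Fund. Math. 92 (1976), 91--94.

\bibitem{Miller84} A.~W. Miller, \emph{Rational perfect set forcing}, Axiomatic set theory, Contemp. Math. 31, Amer. Math. Soc., 1984, 143--159.

\bibitem{Miller09} A.~W. Miller, \emph{Ultrafilters with property (s)}, Proc. Amer. Math. Soc. 137 (2009), 3115--3121.

\bibitem{RS} A.~Ros{\l}anowski and S.~Shelah, \emph{Norms on possibilities I: forcing with trees and creatures}, Mem. Amer. Math. Soc. 141 (1999), no.~671.

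\bibitem{Shelah} S.~Shelah, \emph{Proper and improper forcing}, second edition, Springer, 1998.

\bibitem{SZ} S.~Shelah and J.~Zapletal, \emph{Ramsey theorems for product of finite sets with submeasures}, Combinatorica 31 (2011), 225--244.

\bibitem{Yiparaki} O.~Yiparaki, \emph{On some tree partitions}, Ph.D. thesis, University of Michigan, 1994.

\end{thebibliography}

\end{document}
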